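\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathscr G(n,r)}
\newcommand{\SR}{\mathcal S_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Learning random points with optimal displacement]{Learning random points from a geometric graph with optimal displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random geometric graphs, realisation problem}
\subjclass{Primary: 05C80}

\begin{abstract}
Scatter $n$ independent uniform points in a square of area $n$, and join two of them when they are within distance $r\ll\sqrt n$. We determine how accurately the points can be recovered from the abstract graph. For every $r$ above the connectivity threshold, the least achievable maximum error has order $(\log n)/r$. When $r\gg\sqrt{\log n}$, it is asymptotic to
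\[\frac1r\max\Big\{\tfrac14\log(r\sqrt n),\ \big(1+\tfrac1{\sqrt2}\big)\log r\Big\}.\]
A polynomial time algorithm, which is not told $r$, attains the order, and attains the constant to within any factor $1+\eps$. D\'iaz, McDiarmid and Mitsche had obtained error about $r$ for $r\gg n^{3/14}$. Dani, D\'iaz, Hayes and Moore improved this to $O(n^{1/2}r^{-4/3}+\sqrt{\log n})$ when $r$ is a power of $n$.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the model and the known bounds for the reconstruction problem. We then state our two theorems, sketch their proofs, and describe related work and the plan of the paper.

\subsection{Random geometric graphs}

Let $V=[n]$, and let $X_v$, $v\in V$, be independent uniform points of $\SR=[-\sqrt n/2,\sqrt n/2]^2$. The map $\Psi:v\mapsto X_v$ is the \emph{hidden embedding}. In the \emph{random geometric graph} $G\in\RG$, distinct vertices $u,v$ are adjacent when $|X_u-X_v|\le r$. We write $d_G$ for graph distance, and \emph{whp} for `with probability tending to $1$'. Our standing assumption is
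\begin{equation}\label{range}
\pi r^2-\log n\to\infty\qquad\mbox{and}\qquad r\ll\sqrt n .
\end{equation}
By a theorem of Penrose~\cite{Pen}, the first condition holds exactly when $G$ is connected whp.

\subsection{Approximate realisation}

We are shown only the adjacency matrix of $G$, and must output a map $\Phi:V\to\SR$. As in~\cite{DMM}, its \emph{displacement} is
\[d^*(\Psi,\Phi)=\min_\sigma\max_{v\in V}|\Phi(v)-\sigma X_v|,\]
where $\sigma$ runs over the eight symmetries of the square.

\medskip\noindent\emph{Previous work on approximate realisation}

D\'iaz, McDiarmid and Mitsche~\cite{DMM} used graph distances from four corner vertices to achieve displacement $(1+\eps)r$ whp, for $n^{3/14}\ll r\ll\sqrt n$. Dani, D\'iaz, Hayes and Moore~\cite{DDHM} combined graph distances with counts of common neighbours. For $r=n^\alpha$ their displacement is $O(n^{1/2-4\alpha/3})$ if $0<\alpha<3/8$, and $O(\sqrt{\log n})$ if $3/8\le\alpha<1/2$. These are the best earlier bounds that we know of. They fall below $r$ only for $\alpha>3/14$, and they never reach the typical spacing of the points, which is of order $1$.

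\subsection{Main results}

Define
\[\Delta=\Delta(n,r)=\frac1r\max\Big\{\tfrac14\log(r\sqrt n),\ \big(1+\tfrac1{\sqrt2}\big)\log r\Big\}.\]

\begin{theorem}\label{thm:upper}
For each $\eps>0$ there are a constant $K$ and a randomised polynomial time algorithm with the following property. Let $r$ satisfy~\eqref{range}. Given only the adjacency matrix of $G\in\RG$, the algorithm outputs an embedding $\Phi$ such that whp
\[d^*(\Psi,\Phi)\le K\,\frac{\log n}{r}.\]
If also $r\ge K\sqrt{\log n}$, then whp $d^*(\Psi,\Phi)\le(1+\eps)\Delta$.
\end{theorem}

The second theorem shows that the order, the constant and the lower end of the range are all best possible, even with unlimited computation.

\begin{theorem}\label{thm:lower}
For each $\eps>0$ there is a constant $K$ such that the following holds for any, possibly randomised, function $\Phi$ of $G\in\RG$ and $r$.
\begin{enumerate}
\item[(i)] If $r$ satisfies~\eqref{range}, then whp $d^*(\Psi,\Phi)\ge(\log n)/(100r)$.
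\item[(ii)] If $K\sqrt{\log n}\le r\ll\sqrt n$, then whp $d^*(\Psi,\Phi)\ge(1-\eps)\Delta$.
\item[(iii)] If $\pi r^2-\log n\to-\infty$, then whp $d^*(\Psi,\Phi)\ge\sqrt n/6$.
\end{enumerate}
\end{theorem}

This answers the questions in~\cite[Section 6]{DMM} about lower displacement and smaller $r$. In particular, the optimal displacement tends to $0$ exactly when $r\gg\log n$. The first term in $\Delta$ comes from vertices near the sides of the square, and the second from vertices near its corners. The corners take over at $r=n^{3/2-\sqrt2}$, where $3/2-\sqrt2\approx0.086$.

\medskip\noindent\emph{Outline sketch of the proofs}

We first work in windows of diameter $O(r)$. Common neighbours give a rough chart of a window. We then halve its error repeatedly, each time comparing the edges to a fresh set of vertices with the edges that the chart predicts. This gives very accurate distances between nearby \emph{landmarks}, which are centroids of neighbourhoods.

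Chaining the windows together would let their errors accumulate. Instead, we use the local distances to build a weighted graph on which the coordinate functions are nearly harmonic, and solve a Dirichlet problem. A reflection symmetry rules out any drift in the solution, and a martingale argument bounds its fluctuations. Finally each vertex is placed at the centre of the set of positions that nearly explain its neighbourhood. Only this last step contributes to the leading constant.

For the lower bound, we find many vertices that can each be moved by almost $2\Delta$ without changing the graph.

\subsection{Further related work}

Localisation from graph distances is also analysed in~\cite{ACPV,KO}. Huang, Jiradilok and Mossel~\cite{HJM1,HJM2} study points on a $d$-dimensional manifold of fixed size, joined with a probability that varies continuously with distance. In~\cite{HJM2} they estimate distances to within $n^{-2/(d+5)}$, up to logarithmic factors. That is a different model from the threshold graphs considered here.

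Several of our tools are borrowed. The rough chart (Lemma~\ref{lem:rough}) adapts the deep vertices and lens counts of~\cite{DDHM}. Lemma~\ref{lem:rigid} is an infinitesimal form of the Beckman--Quarles theorem~\cite{BQ}. Our alternation of coarse corrections with smoothing is modelled on multigrid methods, and we combine estimators in the manner of Lepski~\cite{Lep}. Harmonic embeddings go back to Tutte~\cite{Tut}. Bounding a corrector through its sensitivity to local changes is a method from stochastic homogenisation~\cite{NS,GO}; for the homogenisation of random geometric graphs themselves, see~\cite{AV}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains conventions and preliminary lemmas. We construct local charts in Section~\ref{sec:charts}, use them to estimate distances between landmarks in Section~\ref{sec:dist}, and locate the landmarks in Section~\ref{sec:global}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:concl} lists open questions.

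\section{Preliminaries}\label{sec:prelim}

From now on we divide all lengths by $r$. The threshold distance becomes $1$, and the points lie in $S=[0,L]^2$ with density $N$, where
\[L=\sqrt n/r,\qquad N=r^2,\qquad\mbox{and we put}\quad\eta=(\log n)/N.\]
Under~\eqref{range} we have $L\to\infty$ and $\eta\le4$, and we aim for displacement $O(\eta)$. We write $B(x,a)$ for a closed disc, $|A|$ for the area of a set $A$, and $A^{[w]}$ for the set of points within distance $w$ of $A$.

Throughout, $R$ is a large constant and $n$ is large in terms of all constants. The positive constants $c,C$, which may change from line to line, and the constants implied by $O(\cdot)$, are absolute unless we say otherwise. A subscript shows dependence on a parameter.

Until Section~\ref{sec:upper} the points form a Poisson process of intensity $N$, and the algorithm is given $n$ and a non-random number $\hat N=(1+o(1))N$. It gives each vertex an independent uniform \emph{mark} in $[0,1]$, and breaks all ties by marks. Vertices with mark below $1/R$ are \emph{training vertices}, and the others are \emph{test vertices}. A \emph{sample of intensity $\nu$} consists of the training vertices with marks in an interval of length $\nu/N$. It is \emph{fresh} if this interval has not been used before in the construction at hand.

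Real numbers are computed to accuracy $n^{-C}$. Every continuous search below has a bounded number of parameters and can be done on a grid of this mesh. These roundings are negligible in all our estimates.

We use Chernoff bounds, including the bound $e^{-\mu}(e\mu/k)^k$ for either tail of a Poisson variable of mean $\mu$ beyond $k$. We also use Mecke's formula: the expected number of vertices with a given property is $N\int_S\pr_x\,dx$, where $\pr_x$ is the probability that a vertex added at $x$ has the property. The next lemma is Talagrand's inequality for Poisson processes. For a single function it reduces to Bernstein's inequality.

\begin{lemma}[Reynaud-Bouret~\cite{RB}]\label{lem:RB}
Let $\Pi$ be a Poisson process of intensity $\nu$ on a bounded set. Let $Y=\sup_f|\nu^{-1}\sum_{y\in\Pi}f(y)-\int f|$, where $f$ runs over a countable family of functions with $|f|\le b$ and $\int f^2\le v$. Then for $s>0$,
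\[\pr\big(Y>2\E Y+C\sqrt{vs/\nu}+Cbs/\nu\big)\le e^{-s}.\]
\end{lemma}

We need two elementary geometric facts.

\begin{fact}\label{fact:annuli}
If $\Gamma_1,\Gamma_2$ are unit circles with centres at distance $d$, and $\tau$ is small, then
\[|\Gamma_1^{[\tau]}\cap\Gamma_2^{[\tau]}|\le C\tau^2\big((d+\tau)^{-1}+(|2-d|+\tau)^{-1/2}\big).\]
\end{fact}

For $10\tau\le d\le2-10\tau$, take the distances to the two centres as coordinates; the area element is then $O(1/(d\sqrt{2-d}))$. For smaller $d$ use the area of one annulus, and for larger $d$ that of a lens of width $O(\tau)$.

In a set of diameter $O(a)$, a \emph{base triangle} is a triple spanning area $\Omega(a^2)$. A \emph{placement with error $t$} is a map from the set to $\R^2$ that is within $t$ of an isometry.

\begin{fact}\label{fact:tri}
Let $U$ be a finite set of diameter $O(a)$ containing a base triangle, and let $t\le ca$. From estimates of all distances in $U$ to within $t$, we can compute a placement with error $O(t)$. Barycentric coordinates with respect to a base triangle are bounded on $U$, and the placement gives them to within $O(t/a)$. If $U\subseteq S$ is $t$-dense in $S\cap B(x,4a)$, then the convex hull of the placement gives $\min\{\dist(\cdot,\partial S),a\}$ on $S\cap B(x,2a)$ to within $O(t)$.
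\end{fact}

To see this, place the triangle of largest estimated area. Differences of squared distances to its corners give a well-conditioned linear system for each other point. For the last statement, note that if $H$ is convex and $B(y,b)\subseteq H^{[t]}$, then $B(y,b-t)\subseteq H$.

Near the connectivity threshold there are empty regions of diameter about $1$. The next lemma shows that they matter little at scale $R$. Call a vertex \emph{active} if some vertex is at graph distance exactly $m_1$ from it, where $m_1$ is an absolute constant chosen in the proof.

\begin{lemma}\label{lem:regular}
With probability at least $1-e^{-400N}$, a given point $x\in S$ is \emph{regular}, in the following sense. Each disc of radius $a\in[C,R^2]$ centred in $S\cap B(x,R^2)$ contains $\Theta(Na^2)$ active vertices, and all active $u,v$ in $B(x,R^2)$ satisfy
\[|X_u-X_v|\le d_G(u,v)\le(1+CR^{-1/3})|X_u-X_v|+CR^{2/3}.\]
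\end{lemma}

\begin{proof}
Take an axis-parallel square in $S$ of side $O(R^2)$ containing $S\cap B(x,4R^2)$. Tile it by cells of side in $[1/4,1/3]$, and also by small cells of side in $[h/2,h]$, where $h=R^{-1/3}$. Call a cell \emph{thin} if it has fewer than $N/32$ points. There are $O_R(1)$ cells of each size. So, for a suitable absolute constant $m$, with the stated probability at most $m$ cells are thin, no cell has more than $CN$ points, and at most $Ch^{-2}$ small cells are empty.

Let $m_1=2m^2+1$. The \emph{skeleton} consists of the vertices lying in a row or a column with no thin cell. Vertices in cells sharing a side are adjacent. Hence skeleton vertices are active and satisfy $d_G(u,v)\le C(|X_u-X_v|+1)$. All other vertices of the square lie in at most $m^2$ cells, which gives the claim about discs. A shortest path has at most two vertices in a cell, so each active vertex in $B(x,3R^2)$ is within $m_1$ steps of the skeleton. Thus the same crude bound on $d_G$ holds for all such vertices.

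Now put points at spacing $1-3h$ along the segment $X_uX_v$. For all but $O(h^{-2})$ of them we can pick an active vertex in the same small cell, and consecutive picks are adjacent. By the crude bound, the gaps and the two ends cost $O(h^{-2})$ steps in all.
\end{proof}

\section{Local charts}\label{sec:charts}

Fix $x_0\in S$ and add a vertex $o$ there, belonging to no sample. A \emph{chart} is a map $F:W\to\R^2$, where $W\subseteq S$, built from the marked graph on $o$ and some samples. We require that, from the list of sample vertices within distance $1$ of a point $x$, we can decide whether $x\in W$ and compute $F(x)$ in polynomial time. So a chart can be evaluated at any vertex.

A \emph{frame} is a Cartesian coordinate system on the plane containing $S$. It is used only in the analysis. The \emph{error} of $F$ in a frame is $e(x)=F(x)-x$. All constructions in this section look only at vertices within graph distance $CR$ of $o$.

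\subsection{A rough chart}

\begin{lemma}\label{lem:rough}
Fix $t\in(0,1]$. From a sample of intensity $\nu=N/(2R)$ we can build a chart such that, with probability at least $1-\exp(-N(t/R)^8)$, the following holds. The set $S\cap B(x_0,100R)$ lies in $W$, the sample is $t$-dense in this set, and $\|e\|_\infty\le t$ in some frame.
\end{lemma}

\begin{proof}
Tile $S$ by cells of side about $h=c(t/R)^{3/2}$. With failure probability $O_{R,t}(e^{-c\nu h^4})$, each cell within distance $CR$ of $x_0$ has $1\pm h$ times its expected number of sample points. Then, for $x,y$ in this region, the number of sample points adjacent to both is
\[\nu\big(|B(x,1)\cap B(y,1)\cap S|+O(h)\big).\]
Call a sample vertex \emph{deep} if it has at least $(\pi-Ch)\nu$ sample neighbours. Those at distance at least $1$ from $\partial S$ are deep. A deep vertex $u$ has $|B(X_u,1)\setminus S|=O(h)$, so it is at distance at least $1-O(h^{2/3})$ from $\partial S$. The area of the intersection of two unit discs at distance $d$ has derivative $-\sqrt{4-d^2}$. Hence we know $\min\{|X_u-y|,1.9\}$ to within $O(h)$, for each deep $u$ and each $y$.

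Join two deep vertices if their estimated distance is at most $1.8$, and let the length of the edge be this estimate plus $Ch$. Path lengths are then at least Euclidean distances. Conversely, we can follow any segment between deep vertices in steps of length about $1$, using deep vertices within $O(h^{2/3})$ of it. So shortest paths give the distances between deep vertices within $500R$ of $x_0$ to within $O(Rh^{2/3})$. By Fact~\ref{fact:tri}, we can place with this error the deep vertices within $500R$ steps of $o$ in the sample.

Let $W$ consist of the points of $S$ adjacent to a sample vertex within $200R$ such steps. For $x\in W$, the deep vertices at estimated distance at most $1.8$ from $x$ contain a triangle of area $\Omega(1)$, since $\sqrt2<1.8$. From it we locate $x$ to within $O(Rh^{2/3})\le t$.
\end{proof}

\emph{In the rest of this section all constants may depend on $R$.} Let $\delta_0$ be a small constant. Take a rough chart with error $c\delta_0$, and let $\mathcal A$ be the event that its construction succeeds. We work on $\mathcal A$.

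Centre an axis-parallel square $D$ of side $30R$ at $x_0$, and push it inwards until it lies in $S$ at distance at least $0.05$ from $\partial S$. Then $D^{[0.05]}\subseteq S$ and $S\cap B(x_0,10R)\subseteq D^{[0.08]}$. Using the convex hull of the image of the sample, we can find in the chart a square $D$ of this size that satisfies these inclusions with $0.03$ and $0.1$ instead. Choose chart coordinates so that $D=[0,30R]^2$, and discard from $W$ the points whose image is outside $D^{[0.2]}$. Then
\begin{equation}\label{window}
D\subseteq W\subseteq D^{[1/4]},\qquad S\cap B(x_0,10R)\subseteq W .
\end{equation}
The set $W$ will not change again. The frame will move by $O(\delta_0)$ in all, so~\eqref{window} remains true.

For a function $f$ on $W$, define
\[\|f\|_{(\delta)}^2=\sup_{\Gamma}\ \sup_{w\ge\delta}\ \frac1w\int_{W\cap\Gamma^{[w]}}|f|^2,\]
where $\Gamma$ runs over all circles and lines. A chart is \emph{$\delta$-accurate} if $\|e\|_{(\delta)}\le\delta$ and $\|e\|_\infty\le\delta^{0.9}$. The rough chart is $\delta_0$-accurate. We shall often assume only that
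\begin{equation}\label{acc}
\|e\|_{(\delta)}=O(\delta),\qquad\|e\|_\infty=O(\delta^{0.9}).
\end{equation}
This implies that $\|e\|_2=O(\delta)$, and that $\int_{W\cap\Gamma^{[w]}}|e|=O(w\delta)$ for $w\ge\delta$. It also implies that, for each disc or half-plane $H$,
\begin{equation}\label{mismatch}
|\{y\in W:\one_H(F(y))\ne\one_H(y)\}|=O(\delta).
\end{equation}
Indeed, such a point $y$ has $|e(y)|\ge\dist(y,\partial H)$. So those at distance between $w$ and $2w$ from $\partial H$ occupy area $O(\delta^2/w)$, and we sum over $w=\delta,2\delta,4\delta,\ldots$

\subsection{Measuring the error of a chart}

Let $\delta\le\lambda\le\delta^{0.9}$. Fix a smooth even probability density $p$ supported on $[-1,1]$. Put $p_\lambda(d)=\lambda^{-1}p((d-1)/\lambda)$ and $\omega(d)=\int_d^\infty p_\lambda$, a smoothed indicator of $d\le1$. The \emph{residual}
\[h(x,y)=\one[|x-y|\le1]-\omega(|F(x)-F(y)|)\]
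compares an edge with its prediction. Let $g(x,y)$ be a bounded Lipschitz function, scalar or vector valued, on $D^{[1/2]}\times\R^2$, which vanishes for $y\notin D$. For a fresh sample $\Pi$ of intensity $\nu$, put
\[T(x)=\frac1\nu\sum_{y\in\Pi\cap W}h(x,y)\,g(F(x),F(y)),\qquad\zeta=T-\E T,\]
where we condition on all earlier samples. The algorithm knows $\nu$, and hence $T$, only up to a factor $1+o(1)$; the error terms in each application below absorb this. Define also
\[Mf(x)=\int_D p_\lambda(|y-x|)\,g(x,y)\,\Big\langle f(y),\frac{y-x}{|y-x|}\Big\rangle\,dy .\]
By the Cauchy--Schwarz inequality, $\|Mf\|_\infty=O(\|f\|_{(\delta)})$, and $Mf$ has Lipschitz constant $O(\|f\|_{(\delta)}/\lambda)$. We write $\oint d\theta$ for integration over unit vectors.

\begin{lemma}\label{lem:measure}
Assume~\eqref{acc}, with $\delta$ small and $\nu\delta\ge1$. Constants may depend on $g$.
\begin{enumerate}
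\item[(i)] For all $x\in W$,
\[\E T(x)=Me(x)-\oint g(x,x+\theta)\ip{e(x)}{\theta}\,d\theta+O\Big(\frac\delta\lambda\,(\delta+|e(x)|)\Big).\]
\item[(ii)] With probability at least $1-\delta^{\nu\delta}$, we have $\|\zeta\|_\infty\le\delta^{0.94}$ and $|\int_W\zeta|\le\delta^{1.3}$.
\item[(iii)] Fix $\gamma\in(0,1)$, and let $\lambda=\delta/\gamma$, $\delta\le c_\gamma$ and $\nu\delta\ge C_\gamma$. Then $\|\zeta\|_{(\delta)}=O(\gamma\delta)$ with probability at least $1-\delta^{c\gamma\nu\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=C\delta^{0.9}$, so that $h(x,y)=0$ unless $||x-y|-1|\le\tau$. Let $s=\nu\delta\log^2(1/\delta)$.

(i) Put $z=F(x)$. In the integral for $\E T(x)$, replacing $g(z,F(y))$ by $g(z,y)$ costs $O(\tau^2)$, and $\tau^2=O(\delta^2/\lambda)$. Write $h=h_1+h_2$, where
\[h_1=\one[|y-x|\le1]-\omega(|y-z|),\qquad h_2=\omega(|y-z|)-\omega(|y+e(y)-z|).\]
Since $p$ is even, replacing $\omega(|y-z|)$ by $\one_{B(z,1)}(y)$ changes $\int h_1g$ by $O(\lambda^2)$. Comparing the two discs in polar coordinates then gives
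\[\int h_1\,g(z,y)\,dy=-\oint g(x,x+\theta)\ip{e(x)}\theta\,d\theta+O(\tau^2).\]
Next, with $d=|y-z|$,
\[h_2=p_\lambda(d)\Big\langle e(y),\frac{y-z}{d}\Big\rangle+O\Big(\frac{|e(y)|^2}{(\lambda+|d-1|)^2}\Big).\]
For $|d-1|\le2\lambda$ this is Taylor's theorem. Otherwise $p_\lambda(d)=0$ and $|h_2|\le1$, and $h_2=0$ unless $|e(y)|\ge|d-1|/2$. Summing over dyadic annuli, the remainder has integral $O(\delta^2/\lambda)$. The main term contributes $Me(z)=Me(x)+O(\delta|e(x)|/\lambda)$. This proves (i). The same decomposition shows that
\begin{equation}\label{hL1}
\int_W|h(x,y)|\,dy=O(\lambda+|e(x)|).
\end{equation}

(ii) The summands of $T(x)$ depend on $x$ only through the pair $(x,z)$. For a fixed pair with $|x-z|=O(\tau)$, Bernstein's inequality bounds the deviation by $O(\sqrt{\tau s/\nu}+s/\nu)=O(\delta^{0.95}\log(1/\delta))$, with failure probability $O(e^{-s})$. Apply this on a $\delta^3$-net of pairs. Moving to the nearest net pair changes a summand by $O(\delta^2)$, unless $y$ is within $\delta^3$ of the unit circle about the net point. With failure probability $\delta^{-C}e^{-s}$, each such annulus has $O(s)$ sample points and $W$ has $O(\nu)$. This gives the first bound. For the second, apply Bernstein's inequality to $y\mapsto\int_Wh(x,y)g(F(x),F(y))\,dx$, which is $O(\tau)$.

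(iii) There is a family of $\delta^{-C}$ circles $\Gamma$ such that, within $W$, the $w$-neighbourhood of any circle or line, for $w\ge\delta$, is covered by $O(w/\delta)$ of the sets $\Gamma^{[2\delta]}$. So it suffices to bound $\zeta$ in $L^2(\mu)$, where $\mu$ is $\delta^{-1}$ times area on $W\cap\Gamma^{[2\delta]}$ for one circle $\Gamma$. Note that $\mu(B(x,a))=O(a)$ for all $x$ and $a$.

Split $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ comes from the points $y$ within $\delta^{0.6}$ of the centre of $\Gamma$. The number of such sample points exceeds $\gamma\nu\delta$ with probability at most $(C\delta^{0.2}/\gamma)^{\gamma\nu\delta}$. Otherwise $\|\zeta_1\|_\infty=O(\gamma\delta)$.

To $\zeta_2$ we apply Lemma~\ref{lem:RB}, with the functions
\[y\mapsto\int h(x,y)\ip{g(F(x),F(y))}{u(x)}\,d\mu(x),\]
where $u$ runs over a countable dense subset of the unit ball of $L^2(\mu)$. By~\eqref{hL1}, $\E\|\zeta_2\|_{L^2(\mu)}^2=O(\lambda/\nu)$, which is $O(\gamma^2\delta^2)$ if $\nu\delta\ge\gamma^{-3}$.

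If $y$ is at distance $d\ge\delta^{0.6}$ from the centre of a circle of radius $a$, the condition $||x-y|-1|\le\tau$ confines the cosine of the angle of $x$ to an interval of length $O(\tau/(ad))$. It also forces $a\le d+2$. So it holds on arcs of total length $O(\sqrt{\tau a/d})=O(\delta^{0.15})$, and we may take $b=O(\delta^{0.075})$. By Schur's test and Fact~\ref{fact:annuli}, we may take
\[v=C\sup_x\int\tau^{3/2}\big(1+|x-x'|^{-1/2}\big)\,d\mu(x')=O(\delta^{1.35}).\]
Thus $\sqrt{vs/\nu}+bs/\nu\le\gamma\delta$ for small $\delta$. A union bound over the circles completes the proof.
\end{proof}

\subsection{Improving a chart}

An \emph{infinitesimal motion} is an affine vector field with antisymmetric linear part. For a scalar Lipschitz function $g$ supported in $D\times D$, put
\[I_g(e)=\int_D\oint g(x,x+\theta)\ip{e(x+\theta)-e(x)}{\theta}\,d\theta\,dx .\]

\begin{lemma}\label{lem:rigid}
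Each bounded linear functional on $L^2(D;\R^2)$ that vanishes on the infinitesimal motions is a norm limit of functionals $I_g$.
\end{lemma}

\begin{proof}
The $I_g$ form a linear space of bounded functionals. By Hilbert space duality it suffices to show that, if $I_g(e)=0$ for all $g$, then $e$ is an infinitesimal motion. After mollifying $e$ and shrinking $D$ slightly, we may assume that $e$ is smooth and that $\ip{e(y)-e(x)}{y-x}=0$ whenever $|x-y|=1$.

Take a rhombus in $D$ with non-parallel unit sides $\alpha,\beta$. The vector
\[e(x+\alpha+\beta)-e(x+\alpha)-e(x+\beta)+e(x)\]
is orthogonal to both $\alpha$ and $\beta$, so it is zero. Differentiating with respect to the angles of $\alpha$ and $\beta$, we find that the second derivative of $e$ at $x+\alpha+\beta$ vanishes on $(\alpha^\perp,\beta^\perp)$. Each interior point arises for an open set of pairs $(\alpha,\beta)$. So $e$ is affine, and then its linear part is antisymmetric.
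\end{proof}

We may take $g$ piecewise linear with rational data. We shall need only finitely many such functions, independent of $n$ and $r$, and they are built into the algorithm.

Define the weak norm $|e|_*=\sup_\psi|\int\psi e|$, where $\psi$ runs over the $1$-Lipschitz functions that vanish outside $D$.

\begin{lemma}\label{lem:coarse}
Fix $\gamma\in(0,1)$, and let $\delta\le c_\gamma$ and $\nu\delta\ge1$. From a $\delta$-accurate chart and two fresh samples of intensity $\nu$ we can build a chart such that, with failure probability $O_\gamma(\delta^{\nu\delta})$, the following holds. In a frame within $O(\delta)$ of the old one, the new error has weak norm at most $\gamma\delta$, and satisfies~\eqref{acc} with constants independent of $\gamma$.
\end{lemma}

\begin{proof}
We first estimate $I_g(e)$ for a fixed $g$. Form $T$ from the first sample, with $\lambda=\delta^{0.9}$. In the integral of $Me$, changing the distance from $x$ to $y$ to exactly $1$ while keeping $y$ fixed costs $O(\lambda\delta)$. So Lemma~\ref{lem:measure} gives $\int_WT=I_g(e)+O(\delta^{1.1})$ and $\|T\|_\infty=O(\delta^{0.9})$. By Bernstein's inequality, summing $T/\nu$ over the second sample estimates $\int_WT$ to within $\delta^{1.3}$.

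Let $e_0$ be the orthogonal projection of $e|_D$ onto the infinitesimal motions. Then $e_0=O(\delta)$ on $W$. Tile $D$ by squares $Q$ of small constant side $a$, and let $m_Q$ be the mean of $e-e_0$ on $Q$. By Lemma~\ref{lem:rigid} and the last paragraph, we can estimate each $m_Q$ to within $a\delta$. Let $\hat m$ be the step function given by these estimates, equal to $0$ outside $D$. The new chart is $F-\hat m\circ F$.

The map $x\mapsto x+e_0(x)$ is within $O(\delta^2)$ of an isometry, which defines the new frame. The new error is $e-e_0-\hat m\circ F+O(\delta^2)$. We have $\|\hat m\|_\infty=O(\delta/a)\le\delta^{0.9}$. For each circle or line $\Gamma$, Jensen's inequality gives
\[\int_{\Gamma\cap W}|\hat m\circ F|^2\le Ca\sum_{Q\subseteq\Gamma^{[3a]}}\big(|m_Q|^2+a^2\delta^2\big)\le\frac Ca\int_{D\cap\Gamma^{[3a]}}|e-e_0|^2+C\delta^2=O(\delta^2).\]
Integrating over parallel curves proves~\eqref{acc}.

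Finally, $|e-e_0-\hat m|_*=O(a\delta)$. The functions $\hat m\circ F$ and $\hat m$ differ on a set of area $O(\delta^{0.9}/a)$, and the change of frame alters the weak norm by $O(\delta^2)$. So it suffices to take $a\le c\gamma$.
\end{proof}

\begin{proposition}\label{prop:chart}
Let $C/N\le\delta\le\delta_0$. Conditional on the rough chart and on $\mathcal A$, we can build a $\delta$-accurate chart with failure probability at most $\delta^{cN\delta}$, using fresh samples of total intensity at most $N/(4R)$.
\end{proposition}

\begin{proof}
We first show how to turn a $\delta$-accurate chart into a $\delta/2$-accurate one, using four fresh samples of intensity $\nu\ge C/\delta$, with failure probability at most $\delta^{c\nu\delta}$. Apply Lemma~\ref{lem:coarse} with a small $\gamma$, and let $e$ be the resulting error. Put
\begin{gather*}
\chi(y)=\dist(y,\R^2\setminus D),\qquad A(x)=\oint\chi(x+\theta)\,\theta\theta^{\mathsf T}d\theta,\\
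g(x,y)=\chi(y)A(x)^{-1}(y-x).
\end{gather*}
The matrix $A(x)$ is uniformly positive definite on $D^{[1/2]}$. With this $g$, the circle integral in Lemma~\ref{lem:measure}(i) is exactly $e(x)$. Take $\lambda=\delta/\gamma$ and replace $F$ by $F+T$. By that lemma the new error is $Me+q_1$, where $\|q_1\|_{(\delta)}=O(\gamma\delta)$ and $\|q_1\|_\infty=O(\gamma\delta^{0.9})$. So~\eqref{acc} still holds, and we can repeat the step. The error is now
\begin{equation}\label{twice}
M^2e+Mq_1+q_2,
\end{equation}
where $q_2$ obeys the same bounds as $q_1$, and $\|Mq_1\|_\infty=O(\gamma\delta)$.

Write $M^2e(x)=\int J(x,z)e(z)\,dz$, and let $\beta$ be a small constant. The kernel $J(x,z)$ is an integral over an intermediate point $y$, and it vanishes for $z\notin D$. When $\beta\le|x-z|\le2-\beta$, use $|y-x|$ and $|y-z|$ as coordinates for $y$. The corresponding circles cross transversally, so $J$ is bounded and Lipschitz in $z$ there, with constants $O_\beta(1)$ independent of $\lambda$. With a Lipschitz cutoff in $|x-z|$, this range contributes $O_\beta(|e|_*)=O_\beta(\gamma\delta)$.

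In the remaining range we bound $|J|$ by Fact~\ref{fact:annuli}. For dyadic $w\ge\lambda$, the points at distance about $w$ from $x$ contribute $O(w^{-1}\int_{B(x,w)}|e|)=O(\sqrt w\,\delta)$. Those at distance about $w$ from the circle of radius $2$ about $x$ contribute $O(w^{-1/2}\cdot w\delta)$. Smaller distances are included in the term $w=\lambda$. Hence
\[\|M^2e\|_\infty=O(\sqrt\beta\,\delta)+O_\beta(\gamma\delta).\]
Choose $\beta$, then $\gamma$, then $\delta_0$ small enough. Since $\|f\|_{(\delta/2)}\le\sqrt2\|f\|_{(\delta)}$, the chart with error~\eqref{twice} is $\delta/2$-accurate.

Now let $\delta_j=2^{-j}\delta_0$. We may assume that $\delta=\delta_k$. For $j<k$, pass from $\delta_j$ to $\delta_{j+1}$ using intensity $\nu_j=2^{-(k-j)/2}N/(100R)$. Then $4\sum\nu_j\le N/(4R)$, and $\nu_j\delta_j=2^{(k-j)/2}N\delta/(100R)$ is large. Also $2^{(k-j)/2}\log(1/\delta_j)\ge\log(1/\delta)$. So the total failure probability is at most $k\delta^{cN\delta}$, and the factor $k$ is absorbed by decreasing $c$.
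\end{proof}

\section{Estimating Euclidean distances}\label{sec:dist}

Unmarked constants are again absolute. The \emph{landmark} $Z_v$ of a vertex $v$ is the centroid of $X_v$ and the positions of the test neighbours of $v$. Thus $|Z_v-X_v|\le1$. Put $b(v)=\min\{\dist(Z_v,\partial S),R\}$.

\begin{proposition}\label{prop:dist}
There are a constant $t_*=t_*(R)\in(0,1)$ and a polynomial time rule with the following properties. For active $u,v$ with $d_G(u,v)\le R$, it gives estimates $\hat d(u,v)$ of $|Z_u-Z_v|$ and $\hat b(u)$ of $b(u)$, using only the marked graph within distance $CR$ of $u$. For a square $Q\subseteq S$ of side at most $R$, let $\xi_Q$ be the largest error in these estimates with $X_u\in Q$. Then:
\begin{enumerate}
\item[(a)] $\xi_Q\le CR^{2/3}$ if the centre of $Q$ is regular;
\item[(b)] $\pr(\xi_Q>t)\le\exp(-N(t/R)^9)$ for each fixed $t\in(0,1]$;
\item[(c)] $\E\exp(cRN\min\{\xi_Q,t_*\})$ is at most $C_R$, and is at most $C$ if $\dist(Q,\partial S)\ge7R$.
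\end{enumerate}
The same holds, for the same landmarks, with a larger constant in place of $R$.
\end{proposition}

It is important that $c$ and $C$ in (c) do not depend on $R$. We need two lemmas. Given a chart $F$, let $\hat Z_v$ be the mean of $F$ over $v$ and its test neighbours.

\begin{lemma}\label{lem:landmarks}
Condition on a chart satisfying~\eqref{acc}, where $1/N\le\delta\le c_R$. With failure probability at most $\delta^{N\delta}$, all vertices $v$ in $B(x_0,9R)$ satisfy
\[|\hat Z_v-Z_v|\le C\Big|\int_{S\cap B(X_v,1)}e\,\Big|+\delta^{1.3}=O_R(\delta).\]
\end{lemma}

\begin{proof}
The test vertices are independent of the chart. Apply Bernstein's inequality, with $s=N\delta\log^2(1/\delta)$, to $e\one_{B(x,1)}$ for $x$ in a $\delta$-net. The deviations are $O_R(\delta^{1.4})$. We may also assume that each of these discs has at least $cN$ test points, of which $O(s)$ are within $\delta$ of its boundary, with a further $O(s)$ just outside it. Such points, together with $v$ and $o$, contribute $O_R(\delta^{0.9}s/N)$ to a mean.
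\end{proof}

\begin{lemma}\label{lem:side}
Condition on a $\delta$-accurate chart, and let $C_R\delta\le t\le c_R$. With failure probability at most $Ce^{-cRNt}$, we can locate in the chart each side of $S$ within distance $4R$ of $x_0$, with error at most $Ct$ throughout $B(x_0,10R)$. There is no failure if $\dist(x_0,\partial S)>5R$.
\end{lemma}

\begin{proof}
The convex hull in the rough chart gives approximate positions for a list of sides, containing all those within $4R$ of $x_0$ and none beyond $5R$. On each listed side choose a segment of length $3R$ in $B(x_0,9R)$, at distance at least $1$ from the other sides. Take chart coordinates in which it is nearly horizontal, with $S$ above it. The side is the graph of an affine function $f_0$. Let $I_1,I_2$ be intervals of length $R$, at distance $R$ apart, below the first and last thirds of the segment.

For an affine function $f$, let $n_i(f)$ count the test points $y\in W$ for which $F(y)$ has abscissa in $I_i$ and lies below the graph of $f$. Let $N'\ge N/2$ be the intensity of the test points. By~\eqref{mismatch}, $n_i(f_0+u)$ is Poisson with mean $N'(Ru+O_R(\delta))$ for $0\le u\le3t$. So, with the stated probability,
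\[n_i(f_0+t)<m<n_i(f_0+3t)\qquad(i=1,2),\]
where $m=(2+o(1))N'Rt$ is computed from $\hat N$.

Search for $f$ such that $n_i(f)<m<n_i(f+4t)$ for $i=1,2$. By monotonicity, any $f$ within $t$ of $f_0$ on $I_1\cup I_2$ qualifies. Conversely, if $f$ qualifies, then $f<f_0+3t$ somewhere in $I_i$, and $f>f_0-3t$ somewhere in $I_i$. So $|f-f_0|\le3t$ at two points at least $R$ apart, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
Let $o$ be an active vertex at $x_0$. We estimate $|Z_u-Z_v|$ and $b(u)$, for all active $u,v$ within $2R$ steps of $o$, at a decreasing sequence of \emph{levels} $t$. A level \emph{fails} if one of its errors exceeds $t$. Let $t_0=t_0(R)$ be a small power of $2$.

\emph{Level $CR^{2/3}$.} Apply Fact~\ref{fact:tri} to the graph distances between active vertices within $10R$ steps of $o$. This succeeds whenever the conclusions of Lemma~\ref{lem:regular} hold around $o$.

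\emph{Levels $t=1,\frac12,\ldots,t_0$.} Use a rough chart with error $ct$, and its convex hull. This fails with probability at most $\exp(-N(ct/R)^8)$.

\emph{Levels $t=t_0/2,t_0/4,\ldots$, down to about $C_R/N$.} Use Proposition~\ref{prop:chart} with $\delta=c_Rt$, then Lemma~\ref{lem:landmarks}, and Lemma~\ref{lem:side} with $ct$ in place of $t$. For small $t_0$ we have $\delta^{c_RN\delta}\le e^{-RNt}$. So on $\mathcal A$ the level fails with probability at most $Ce^{-cRNt}$. We also take $t_0$ so small that $\pr(\mathcal A^c)\le\exp(-N(t_0/R)^8)$.

\emph{Level $1/(RN)$.} Apply Lemma~\ref{lem:coarse} to the last chart, for which $\delta=\Theta_R(1/N)$, using the remaining training vertices. Use the distances between the points $\hat Z_v$, and estimate $b$ by $R$. Suppose that $\dist(x_0,\partial S)>5R$. Then the discs $B(X_v,1)$ lie in $D$, by~\eqref{window}. Approximating their indicators by functions with Lipschitz constant $\gamma^{-1/2}$ shows that the integrals in Lemma~\ref{lem:landmarks} are $O_R(\sqrt\gamma\,\delta)$. So for small $\gamma$ this level fails with probability $o(1)$. Moreover, the sum of $\delta^{c_RN\delta}$ over the earlier levels is $o(1)$. Thus for such $x_0$, whp no level fails.

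We combine the levels by starting with the first estimate, and at each later level moving the current value as far as possible towards the new estimate, by at most the size of the previous level. If all levels down to $t$ succeed, then by induction the value at that stage has error at most $t$. The later moves add at most $2t$. Let $\xi(o)$ be the largest final error, or $0$ if $o$ is not active. For $C_R/N\le t\le1$ we obtain
\begin{equation}\label{tail}
\pr(\xi(o)>t)\le Ce^{-cRNt}+C_R\exp\big(-N(c\max\{t,t_0\}/R)^8\big).
\end{equation}
Also $\pr(\xi(o)>3/(RN))=o(1)$ if $\dist(x_0,\partial S)>5R$.

Let $\hat d(u,v)$ and $\hat b(u)$ be the medians of these values over the active $o$ with $d_G(o,u)\le R$. Then (a) holds. If the centre of $Q$ is regular and $\xi_Q>t$, then at least $cNR^2$ vertices $o$ in $Q^{[R]}$ have $\xi(o)>t$. By Markov's inequality and Mecke's formula,
\[\pr(\xi_Q>t)\le e^{-400N}+C\sup_{x_0\in S\cap Q^{[R]}}\pr(\xi(o)>t).\]
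With~\eqref{tail} this gives (b). If $t_*$ is small enough, it also gives $\pr(\xi_Q>t)\le C_Re^{-cRNt}$ for all $0\le t\le t_*$. Halving $c$, we get the first bound in (c). If $\dist(Q,\partial S)\ge7R$, then $\xi_Q\le3/(RN)$ whp. So after halving $c$ again, the Cauchy--Schwarz inequality gives the second bound.

For the last statement, note that we needed only training intensity at least $N/R$ and test intensity at least $N/2$.
\end{proof}

\section{Locating the landmarks}\label{sec:global}

We say that we are in the \emph{dense case} if $\eta\le c_R$, for a sufficiently small $c_R$.

\begin{proposition}\label{prop:global}
In polynomial time we can find a point $P_v$ for each active vertex $v$ such that, with probability $1-O(n^{-10})$, the following holds for some symmetry $\sigma$ of $S$. The quantity $\max_v|LP_v-\sigma Z_v|$ is at most $C_R\eta$, and in the dense case it is at most $C\eta/R$.
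\end{proposition}

We find the two coordinates separately. To analyse the horizontal one, identify the vertical sides of $S$, and form the geometric graph of the same marked points on the resulting cylinder $\mathcal C$. The results above are local, so they apply on $\mathcal C$. The algorithm does not see this graph, and we return to $S$ in Section~\ref{sec:return}.

\subsection{The local errors are small on average}

Tile $\mathcal C$ by square \emph{boxes} of side between $R/100$ and $R/50$. Let $[Q,Q']$ be $1$ plus $100/R$ times the distance between the centres of $Q$ and $Q'$. The boxes can be split into $O(1)$ classes, within each of which the variables $\xi_Q$ are independent.

Put $\bar t=t_*$ in the dense case, and otherwise let $\bar t$ be the bound in Proposition~\ref{prop:dist}(a). Put
\[\Lambda=cRNt_*/\bar t,\qquad\Xi=(\log n)/\Lambda,\qquad\bar\xi_Q=\min\{\xi_Q,\bar t\}.\]
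Then $\Xi=O_R(\eta)$, and $\Xi=O(\eta/R)$ in the dense case. By Proposition~\ref{prop:dist}(c),
\begin{equation}\label{expmom}
\E e^{\Lambda\bar\xi_Q}\le C_R\ \mbox{ always},\qquad\E e^{\Lambda\bar\xi_Q}\le C\ \mbox{ if }\dist(Q,\partial\mathcal C)\ge7R .
\end{equation}
For fixed $Q'$, the sum of $[Q,Q']^{-2}$ over all boxes is $O(\log n)$. Its sum over the boxes within $O(R)$ of the boundary is $O(1)$.

\begin{lemma}\label{lem:small}
The following event $\mathcal E$ has probability $1-O(n^{-50})$: all centres of boxes are regular, $\xi_Q\le\min\{\bar t,C\Xi\}$ for all $Q$, and
\[\sum_Q\xi_Q[Q,Q']^{-2}\le R^{3/4}\qquad\mbox{for all }Q'.\]
The same is true on $S$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{lem:regular}, Proposition~\ref{prop:dist}(a) and~\eqref{expmom}, since $C\Xi<t_*$ in the dense case. For the third, write
\[\xi_Q\le\min\{\xi_Q,t_*\}+\sum_tt\,\one[\xi_Q>t],\]
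where $t$ runs over $t_*,2t_*,4t_*,\ldots$ up to $CR^{2/3}$. Proposition~\ref{prop:dist}(c), H\"older's inequality over the classes, and Jensen's inequality give
\[\E\exp\Big(cRN\sum_Q\min\{\xi_Q,t_*\}[Q,Q']^{-2}\Big)\le C_Rn^C.\]
So the first terms contribute $O(\eta/R)$, with failure probability at most $n^{-60}$.

Fix $t$ and put $q=(\min\{t,1\}/R)^9$. Then $\pr(\xi_Q>t)\le n^{-q/4}$. With failure probability $O(n^{-60})$, every block of $\lceil\log n\rceil\times\lceil\log n\rceil$ boxes contains at most $C/q$ boxes with $\xi_Q>t$. The sum of $[Q,Q']^{-2}$ over such boxes is then $O(\log(1/q))$ from the blocks next to $Q'$, and $O(1/(q\log n))$ from the others. Multiplying by $t$ and summing gives $O(R^{2/3}\log R)$.
\end{proof}

\emph{In the rest of this section we measure lengths in units of $R/100$.} This applies also to graph distances and to $\xi_Q$, $\bar t$, $\Xi$ and $1/\Lambda$. The side of $S$ becomes $\ell=100L/R$. We add $1/n$ to each $\xi_Q$ and $\bar\xi_Q$, to cover a discretisation error; this changes only the constants above.

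\subsection{A weighted graph}

Fix a smooth radial probability density $\kappa$ on $\R^2$ that is positive exactly on the open unit disc. For $x,y\in\mathcal C$ let
\[k_0(x,y)=\kappa(x-y)+\kappa(x-\bar y),\]
where $\bar y$ is the mirror image of $y$ in the nearer boundary circle. The random walk with kernel $k_0$ has no horizontal drift. We now approximate it using the graph. We work on $\mathcal E$, and write $\xi$ for the largest $\xi_Q$ within distance $O(1)$ of the point under discussion.

For each active $o$, use Fact~\ref{fact:tri} to find a placement $(Y_v)$ of the landmarks of the active vertices with $d_G(o,v)\le10$. If $\hat b(o)>5$, let $H_o=\R^2$. Otherwise let $H_o$ be the upper half-plane, and move the placement by an isometry so that the heights of the $Y_v$ match the $\hat b(v)$ as closely as possible in the maximum norm.

There is then an isometry $\iota_o$ with $|\iota_oY_v-Z_v|=O(\xi)$ for all these $v$, which in the second case maps $H_o$ exactly onto the half-plane bounded by the nearby side. For definiteness we take the least squares fit subject to this condition. It is unique and has error $O(\xi)$, since the landmarks are evenly spread by Lemma~\ref{lem:regular}.

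Tile $H_o$ by half-open squares of side $1/n$, and let $\psi(z)=\max\{1-|z|,0\}$. A \emph{node} $i$ of $o$ is one of these squares whose centre $z_i$ has $\psi(z_i-Y_o)>0$. Its \emph{mass} and its (unknown) \emph{position} are
\[m_i=n^{-2}\,\frac{\psi(z_i-Y_o)}{\sum_v\psi(z_i-Y_v)},\qquad x_i=\iota_oz_i.\]
Let $i,j$ be nodes of $o,o'$. If $d_G(o,o')>4$, then $k_0(x_i,x_j)=0$, and we put $\hat k_{ij}=0$. Otherwise transfer $z_j$ to the placement of $o$, using barycentric coordinates in a base triangle common to the two placements. Let $\hat k_{ij}$ be the value of the formula for $k_0$ in that placement, omitting the reflected term if $H_o=\R^2$. In both cases $\hat k_{ij}=k_0(x_i,x_j)+O(\xi)$. Our weighted graph on the nodes has weights
\[w_{ij}=\tfrac12m_im_j(\hat k_{ij}+\hat k_{ji})\ge0 .\]

To compare different configurations, we represent this graph on the fixed space $\Omega=\mathcal C\times[0,1)$. Say that a node of $o$ \emph{covers} $x\in\mathcal C$ if $\iota_o^{-1}x$ lies in its square. Each $o$ has at most one node covering $x$. By Lemma~\ref{lem:regular}, the number of landmarks near $x$ and the sum $\sum_v\psi(x-Z_v)$ both have order $NR^2$. Hence
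\[n^2\sum_{i\ \mathrm{covers}\ x}m_i=\sum_{o:\,|Z_o-x|\le2}\frac{\psi(x-Z_o)+O(\xi)}{(1+O(\xi))\sum_v\psi(x-Z_v)}=1+O(\xi).\]
Divide the fibre $\{x\}\times[0,1)$ among the nodes covering $x$, in proportion to their masses and in the order of the marks of their vertices. This partitions $\Omega$ into sets $\Omega_i$ of measure $|\Omega_i|=(1+O(\xi))m_i$. Put
\[k(p,q)=\frac{w_{ij}}{|\Omega_i||\Omega_j|}\qquad(p\in\Omega_i,\ q\in\Omega_j).\]
Distances in $\Omega$, and the kernel $k_0$, ignore the fibre coordinate. Then $k$ is symmetric, vanishes at distances above $7$, and satisfies
\begin{equation}\label{close}
|k-k_0|=O(\xi).
\end{equation}
On $\mathcal E$, the value $k(p,q)$ is determined by the marked points within distance $O(1)$ of $p$. The construction commutes with reflections of $\mathcal C$ in vertical lines, since they do not change the marked graph.

\subsection{The corrector}

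Consider bounded functions $w(p,q)$ on pairs in $\Omega$ at distance at most $7$. Let $|w|_Q$ be the supremum of $|w(p,q)|$ over $p$ above the box $Q$. Put $\dv w(p)=\int w(p,q)\,dq$ and $\nabla\phi(p,q)=\phi(q)-\phi(p)$. Let $u_0(p,q)$ be the signed horizontal displacement from $p$ to $q$.

Call a symmetric kernel $k$ on these pairs \emph{admissible} if $\sum_Q|k-k_0|_Q[Q,Q']^{-2}\le c_0$ for all $Q'$, where $c_0$ is a small absolute constant. By~\eqref{close} and Lemma~\ref{lem:small}, our kernel is admissible on $\mathcal E$ when $R$ is large.

\begin{lemma}\label{lem:corrector}
For each admissible $k$ there is a unique bounded function $\phi$ on $\Omega$ with mean zero such that
\begin{equation}\label{corr}
\dv\big(k\,(u_0+\nabla\phi)\big)=0 .
\end{equation}
It satisfies $|\phi|\le C\ell$ and $|\phi(p)-\int k_0(p,q)\phi(q)\,dq|\le C\|k-k_0\|_\infty$. If $\phi'$ corresponds to another admissible kernel $k'$, and $p$ lies above the box $Q_0$, then
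\begin{equation}\label{sens}
|\phi(p)-\phi'(p)|\le C\sum_Q|k-k'|_Q\,[Q_0,Q]^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Double $\mathcal C$ across its boundary to form a torus, on which $k_0$ acts by averaging over fibres and convolving with $\kappa$. On functions of mean zero, $\mathcal G=(I-k_0)^{-1}$ is the identity plus an operator of the same kind, whose kernel $\mathcal K$ has Fourier coefficients $\hat\kappa/(1-\hat\kappa)$ at the non-zero frequencies. This symbol decays rapidly at infinity, together with its derivatives. Near the origin its derivatives of order $j$ are $O_j(|\cdot|^{-2-j})$.

Split the symbol smoothly into a piece away from the origin and dyadic pieces at frequencies about $1/a$, for $1\le a\le C\ell$. The inverse transform of the piece at scale $a$ has $j$th derivatives $O(a^{-j}(1+|x|/a)^{-10})$. Periodising and summing, we find that the $j$th derivatives of $\mathcal K$ are $O((1+|x|)^{-j})$ for $j=1,2$.

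If $w$ is antisymmetric, then $\dv w$ has mean zero, and $\int f\dv w=-\frac12\iint w\nabla f$ for any $f$. Therefore
\begin{equation}\label{green}
|\mathcal G\dv w(p)|\le C\sum_Q\frac{|w|_Q}{[Q_0,Q]},\qquad|\nabla\mathcal G\dv w|_{Q'}\le C\sum_Q\frac{|w|_Q}{[Q,Q']^2}.
\end{equation}

Put $u=u_0+\nabla\phi$ and $w=(k-k_0)u$. Since $\dv(k_0u_0)=0$, equation~\eqref{corr} says that $\phi-k_0\phi=\dv w$, that is, $\phi=\mathcal G\dv w$. So solutions correspond to antisymmetric fixed points of
\[u\mapsto u_0+\nabla\mathcal G\dv((k-k_0)u).\]
By~\eqref{green} this map is a contraction in the supremum norm. This gives existence, uniqueness, the bound $|u|\le C$, and hence the two bounds on $\phi$.

For~\eqref{sens}, define $u',w'$ from $k'$ in the same way. Then
\[w-w'=(k-k')u'+(k-k_0)\nabla\mathcal G\dv(w-w').\]
Use the norm $\|w\|=\sum_Q|w|_Q/[Q_0,Q]$. The triangle inequality gives
\[\frac{[Q_0,Q]}{[Q_0,Q'][Q,Q']^2}\le\frac2{[Q,Q']^2}+\frac1{[Q_0,Q']^2}.\]
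So by~\eqref{green} and admissibility, the last term in the formula for $w-w'$ has norm at most $Cc_0\|w-w'\|$. Hence $\|w-w'\|\le C\|k-k'\|$, and the first bound in~\eqref{green} completes the proof.
\end{proof}

\begin{lemma}\label{lem:conc}
With probability $1-O(n^{-20})$, the event $\mathcal E$ holds and $\|\phi\|_\infty\le C\Xi$.
\end{lemma}

\begin{proof}
Fix $p$ above a box $Q_0$. Let $U=\phi(p)$ on $\mathcal E$, and $U=0$ otherwise. Reflection in the vertical line through $p$ preserves the law of the marked points, and changes the sign of $u_0$. By uniqueness it changes the sign of $U$ whenever both configurations lie in $\mathcal E$. So $|\E U|\le C\ell\,\pr(\mathcal E^c)$.

List the boxes as $Q_1,Q_2,\ldots$, and let $\mathcal F_i$ be generated by the marked points in the first $i$. Let $U^{(i)}$ be the value of $U$ after resampling $Q_i$. Put $D_i=U-U^{(i)}$ if both configurations lie in $\mathcal E$, and $D_i=0$ otherwise. Exchanging the two copies of $Q_i$ changes the sign of $D_i$, so the variables $d_i=\E[D_i\mid\mathcal F_i]$ are martingale differences. Since $U-\E U=\sum_i\E[U-U^{(i)}\mid\mathcal F_i]$, we have
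\begin{equation}\label{approx}
\E\Big|U-\sum_id_i\Big|\le C\ell^3\,\pr(\mathcal E^c)=O(n^{-48}).
\end{equation}

By~\eqref{close} and~\eqref{sens}, $|D_i|\le a_iB_i$. Here $a_i=[Q_0,Q_i]^{-1}$, and $B_i$ is a constant times the sum of the $\bar\xi_Q$ within distance $O(1)$ of $Q_i$, in both configurations. Take $\lambda=\pm c\Lambda$. By Jensen's inequality and the exponential series,
\[\E[e^{\lambda d_i}\mid\mathcal F_{i-1}]\le A_i:=1+a_i^2\,\E[e^{|\lambda|B_i}\mid\mathcal F_{i-1}].\]
Thus $\E\prod_i(e^{\lambda d_i}/A_i)\le1$. Each $A_i$ depends only on the boxes near $Q_i$, so the $A_i$ fall into $m=O(1)$ classes of independent variables. H\"older's inequality with $m+1$ factors, followed by~\eqref{expmom}, gives
\[\Big(\E\exp\Big(\frac{\lambda}{m+1}\sum_id_i\Big)\Big)^{m+1}\le\prod_i\E A_i\le\exp(C\log n+C_R).\]
With~\eqref{approx}, this shows that $\pr(|U|>C\Xi)=O(n^{-40})$.

By Fubini's theorem and Markov's inequality, with probability $1-O(n^{-20})$ the set where $|\phi|>C\Xi$ has measure at most $n^{-10}$. Since $|\phi|\le C\ell$, all the averages $\int k_0(p,q)\phi(q)\,dq$ are then $O(\Xi)$. By Lemma~\ref{lem:corrector} they differ from $\phi(p)$ by $O(\Xi)$.
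\end{proof}

\subsection{Completing the proof of Proposition~\ref{prop:global}}\label{sec:return}

Choose an absolute constant $a\ge100$ such that the nodes of $o$, and all weights at them, are determined by the marked points within distance $a$ of $X_o$. If $X_o$ is farther than $a$ from the vertical sides, they are the same on $S$ as on $\mathcal C$, and the algorithm can compute them.

\medskip\noindent\emph{Finding the sides.}
Apply Proposition~\ref{prop:dist} on $S$ with $aR$ in place of $R$, so that its range is $100a$ in the present units. Assume the event of Lemma~\ref{lem:small} for these estimates. Their errors are then $O(\Xi')$, where $\Xi'$ obeys the same bounds as $\Xi$. These errors, and the errors in graph distances up to $100a$, are also below $a/1000$.

Call an active vertex $v$ a \emph{corner vertex} if $\hat b(u)\le0.8a$ for all active $u$ with $d_G(u,v)\le a$. There is one within $a/100$ of each corner, since $1/\sqrt2<0.8$. A point farther than $a$ from both sides in an opposite pair is within $0.9a$ of a point at distance $0.9a$ or more from $\partial S$. So each corner vertex is within $\sqrt2a$ of a corner.

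Take the active vertices with $\hat b\le a$ at graph distance more than $5a$ from all corner vertices, and link those at graph distance at most $3a$. They form four groups, one along each side. Two groups come within graph distance $10a$ of each other exactly when their sides meet. We can therefore label the sides consistently, and we may assume that the resulting symmetry $\sigma$ is the identity.

On a group, $\hat b$ estimates the distance to its side, which is an affine function. Extend it from a nearby base triangle in the group by Fact~\ref{fact:tri}. This gives an estimate $\hat s_v$ of the distance from $Z_v$ to that side, with error $O(\Xi')$, for each active $v$ within graph distance $20a$ of the group. These include all active vertices within $10a$ of the side. Barycentric coordinates give similar estimates $\hat s_i$ for the nodes needed below, with error $O(\Xi'')$, where $\Xi''=\Xi+\Xi'$.

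\medskip\noindent\emph{The Dirichlet problem.}
Call an active vertex \emph{outer} if $\hat s_v\le2a$ for the left or right side, and \emph{inner} otherwise. Use the same words for its nodes. For $\alpha\in\R$, prescribe on the outer nodes adjacent to inner ones the values $\alpha\hat s_i$ on the left and $1-\alpha\hat s_i$ on the right. Let $f^\alpha$ be the extension satisfying
\begin{equation}\label{harm}
\sum_jw_{ij}(f_j-f_i)=0\qquad\mbox{for all inner nodes }i .
\end{equation}
We have $w_{ij}>0$ whenever $|x_i-x_j|\le1/2$, so the weighted graph is connected. Thus this linear system, of polynomial size, has a unique solution and obeys the maximum principle.

Let $f^*_i$ be the mean over $\Omega_i$ of the horizontal coordinate plus $\phi$. Integrating~\eqref{corr} over $\Omega_i$ shows that $f^*$ satisfies~\eqref{harm}. By Lemma~\ref{lem:conc}, $f_i^*$ is within $O(\Xi)$ of the horizontal coordinate of $x_i$. The maximum principle now gives
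\begin{equation}\label{maxp}
|f^\alpha_i-f^*_i/\ell|\le3a\,|\alpha-1/\ell|+O(\Xi''/\ell).
\end{equation}

We would like to take $\alpha=1/\ell$, but $\ell$ is not known accurately enough. Instead, pick a node $i$ on the left with $8a\le\hat s_i\le9a$, and choose $\alpha$ so that $f_i^\alpha=\alpha\hat s_i$. By~\eqref{maxp}, the affine function $\alpha\mapsto f_i^\alpha-\alpha\hat s_i$ has slope at most $-5a$, and its value at $1/\ell$ is $O(\Xi''/\ell)$. So its root satisfies $|\alpha-1/\ell|=O(\Xi''/\ell)$.

For an inner vertex $v$, let the first coordinate of $P_v$ be the value of $f^\alpha$ at the node of $v$ nearest to $Y_v$. For an outer vertex use $\alpha\hat s_v$ or $1-\alpha\hat s_v$. Then $\ell P_v$ and $Z_v$ have first coordinates within $O(\Xi'')$. Treating the other pair of sides in the same way proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

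We return to the units in which the threshold distance is $1$. We may assume that $\eps<1$. Put $\rho_*=\Delta/r$. Then $\eta/8\le\rho_*\le\eta$, and by the definition of $\Delta$,
\begin{equation}\label{three}
e^{8N\rho_*}\ge n,\qquad e^{4N\rho_*}\ge NL,\qquad e^{2(2-\sqrt2)N\rho_*}\ge N .
\end{equation}
We choose constants in the following order: $R$ large and $\gamma$ small in terms of $\eps$; then $\gamma'$ small; then $\eta_0$ small.

If $\eta\ge\eta_0/2$ it is enough to use $P_v$ for $v$, since $|X_v-Z_v|\le1\le2\eta/\eta_0$. If $\eta\le\eta_0$ we can use the procedure below. The algorithm chooses a valid option from $\hat N$.

\subsection{Locating one vertex in its own chart}

Add a vertex $v$ at a point $x$. Build a $\delta$-accurate chart $F$ around it, with $\delta=\gamma'\eta$, and locate the nearby landmarks in it by Lemma~\ref{lem:landmarks}. Since $\eta\le\eta_0$, this fails with probability at most $n^{-10}$. Condition on the chart, and work in its frame.

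The \emph{candidates} are the points $z\in\delta\mathbb Z^2$ within $2\delta^{0.9}$ of $F(x)$. A test point $y\in W$ other than $v$ \emph{contradicts} $z$ if
\[\one[|y-x|\le1]\ne\one[|F(y)-z|\le1].\]
The algorithm can check this, as the left side is an entry of the adjacency matrix. Call $z$ \emph{feasible} if at most $\gamma\log n$ test points contradict it. Let $\hat z$ be the centre of the smallest disc containing all feasible candidates.

Put $c_x=4$, $2$ or $2-\sqrt2$ according as $x$ is within distance $2$ of no side, one side or two sides of $S$.

\begin{lemma}\label{lem:last}
Let $\rho=(1+\eps/2)\rho_*$. Then
\[\pr(|\hat z-x|>\rho+\delta)=O_\eps\big(n^{-10}+e^{-(1+\eps/4)2c_xN\rho_*}\big).\]
\end{lemma}

\begin{proof}
By~\eqref{mismatch}, the set of points that contradict $z$ differs from
\[A(z)=\big(B(x,1)\,\triangle\,B(z,1)\big)\cap S\]
by a set of area $O_R(\delta)$. So the candidate nearest to $x$ is contradicted by a Poisson number of points, with mean $O_R(\gamma'\log n)$. For small $\gamma'$ it is feasible with probability at least $1-n^{-10}$. It remains to show that the feasible candidates fit in a disc of radius $\rho$.

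There is an arc $I$ of directions in which the segments of length $2$ from $x$ stay in $S$. It is a full, half or quarter circle in the three cases. In each case
\begin{equation}\label{cx}
\int_I|\ip u\theta|\,d\theta\ge c_x|u|\qquad\mbox{for all }u\in\R^2 .
\end{equation}
For the quarter circle, the minimum occurs when $u$ is perpendicular to the bisector of $I$. The ray from $x$ in direction $\theta$ leaves $B(z,1)$ at distance $1+\ip{z-x}\theta+O(|z-x|^2)$, and so $|A(z)|\ge c|z-x|$. Thus a candidate at distance $d\ge C\eta$ from $x$ is feasible with probability at most $e^{-cNd}$. Summing over the grid, with probability $1-O_\eps(n^{-10})$ none of them is feasible.

There remain $O_\eps(1)$ candidates. If the feasible ones do not fit in a disc of radius $\rho$, then by Helly's theorem some three of them, $z_1,z_2,z_3$, not necessarily distinct, do not. A closed curve of length $4\rho$ fits in such a disc, so their triangle has perimeter more than $4\rho$. Its width in direction $\theta$ is $\frac12\sum_{i<j}|\ip{z_i-z_j}\theta|$. The union of the sets $A(z_i)$ meets the ray in direction $\theta\in I$ in an interval of at least this length, up to $O(\eta^2)$. By~\eqref{cx},
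\[|A(z_1)\cup A(z_2)\cup A(z_3)|\ge2c_x\rho-O(\eta^2).\]
So the number of test points contradicting at least one $z_i$ is Poisson with mean $\mu\ge(1-\eps/20)2c_xN\rho\ge\frac1{10}\log n$. If all three are feasible, this number is at most $3\gamma\log n$. For small $\gamma$, that has probability at most $e^{-(1-\eps/20)\mu}$. A union bound over the triples completes the proof.
\end{proof}

The expected numbers of vertices of the three kinds are $O(n)$, $O(NL)$ and $O(N)$. By~\eqref{three} and Lemma~\ref{lem:last}, the expected number of vertices for which this local procedure fails is $O_\eps(n^{-c\eps})$.

\subsection{Completing the proof}

In the chart of $v$, write $\hat z=\sum_{i=1}^3\beta_i\hat Z_{u_i}$ in barycentric coordinates. Here the $u_i$ are active vertices within $R$ steps of $v$ whose landmarks form a base triangle; they exist by Lemma~\ref{lem:regular}. The $\beta_i$ are bounded by an absolute constant. Put $P'_v=\sum\beta_iP_{u_i}$. By Proposition~\ref{prop:global} and Lemmas~\ref{lem:landmarks} and~\ref{lem:last},
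\[|LP'_v-\sigma X_v|\le(1+\eps/2)\rho_*+O_R(\gamma'\eta)+O(\eta/R)\le(1+\eps)\rho_* .\]
We output the point of $\SR$ nearest to $\sqrt n\,(P'_v-(\frac12,\frac12))$, or the same with $P_v$ under the first option. This does not require knowing $r$. In the original units the errors are at most $(1+\eps)\Delta$ and $O_\eps((\log n)/r)$ respectively.

It remains to remove our temporary assumptions. Conditioning the Poisson process to have exactly $n$ points multiplies probabilities by $O(\sqrt n)$, which is harmless for Proposition~\ref{prop:global} and for regularity. The local procedure at $v$ depends only on a region covering a fraction $q\le1/2$ of $S$. On such a region, the law of $n-1$ uniform points has density at most
\[\max_k\pr\big(\mathrm{Po}((1-q)n)=k\big)\big/\,\pr\big(\mathrm{Po}(n)=n-1\big)=O(1)\]
with respect to the Poisson law. So in $\RG$ the total failure probability is still $O_\eps(n^{-c\eps})$.

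By~\cite[Proposition 1.1]{DMM}, for $1/\sqrt n\ll r\ll\sqrt n$ one can compute from $G$, in time $O(n^2)$, an estimator $\hat r$ with $\hat r/r\to1$ in probability. Let $\hat N$ be $\hat r^2$ rounded to a power of $1+1/\log n$. Whp it takes one of $O(\log n)$ non-random values, all equal to $(1+o(1))N$, and we take a union bound over them. Finally, under~\eqref{range} the graph is whp connected and has unbounded diameter, so every vertex is active. Taking $K$ large enough completes the proof of Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We work with exactly $n$ points. By conditioning on its random choices, we may assume that $\Phi$ is deterministic. Let $\rho\le1/4$, let $u$ be a vector of length $2\rho$, and let $H$ be a region such that $H$ and $H+u$ lie in $S$. For $x\in H$ put
\[A_x=\big(B(x,1)\,\triangle\,B(x+u,1)\big)\cap S.\]
Call $v$ \emph{movable} if $X_v\in H$ and no other point lies in $A_{X_v}$. Let $Y$ be the number of movable vertices.

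\begin{lemma}\label{lem:switch}
If $Y\to\infty$ in probability, then whp $\Phi$ has displacement at least $\rho$.
\end{lemma}

\begin{proof}
Fix a symmetry $\sigma$, and call $v$ \emph{bad} if $|\Phi(v)-\sigma X_v|\ge\rho$. Let $\mathcal B$ be the event that no vertex is bad. Suppose that $\mathcal B$ holds and $v$ is movable. Translating $X_v$ by $u$ leaves the graph unchanged, and makes $v$ the only bad vertex. This translation preserves measure, so
\[\E[Y\one_{\mathcal B}]\le\sum_v\pr(v\mbox{ is the only bad vertex})\le1 .\]
Hence $\pr(\mathcal B)\to0$, for each of the eight symmetries.
\end{proof}

We check the hypothesis by the second moment method. We shall always have $\rho\le\eta$, so $N|A_x|\le8N\rho=O(\log n)$. It follows that
\[\E Y\sim N\int_He^{-N|A_x|}dx,\qquad\E Y(Y-1)\le(1+o(1))N^2\iint_{H^2}e^{-N|A_x\cup A_y|}dx\,dy .\]
Pairs with $|x-y|\le\sqrt\rho$ contribute $O(\log n)\E Y$ to the second expression. For the other pairs, $|A_x\cap A_y|=O(\rho^{3/2})$ by Fact~\ref{fact:annuli}, and the two sets are disjoint if $|x-y|>3$. By passing to subsequences we may treat the following cases separately. In the first two, $\rho=(1-\eps)\rho_*$, where $\eps<1$, and both $\eta$ and the constant $\gamma$ are small in terms of $\eps$.

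\medskip\noindent\emph{Case 1: the second term in $\Delta$ is the larger.}
Here $N\ge n^{0.17}$. Let $H=[\gamma,2\gamma]^2$, and let $u$ be parallel to $(1,-1)$. The directions in which a ray from $x\in H$ meets $A_x$ lie within $O(\gamma)$ of the first quadrant. So $|A_x|\le2\rho(2-\sqrt2+O(\gamma+\eta))$, and $\E Y\ge N^{\eps/2}$. Since $N\rho^{3/2}=o(1)$, we get $\E Y^2\sim(\E Y)^2$.

\medskip\noindent\emph{Case 2: the first term in $\Delta$ is at least the second.}
Here $L\ge n^{0.4}$. Let $H=[2,L-2]\times[0,\gamma]$, and let $u$ be horizontal. Then $|A_x|\le2\rho(2+O(\gamma+\eta))$, and $\E Y\ge(NL)^{\eps/2}$. By horizontal translation invariance, the pairs with $\sqrt\rho<|x-y|\le3$ contribute at most
\[CL^{-1}e^{CN\rho^{3/2}}(\E Y)^2\le Cn^{-0.4+C\sqrt\eta}(\E Y)^2.\]
So again $\E Y^2\sim(\E Y)^2$. With Chebyshev's inequality and Lemma~\ref{lem:switch}, these two cases prove part (ii). Taking $\eps=1/2$, they also prove part (i) when $\eta$ is below a small constant.

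\medskip\noindent\emph{Case 3: $\eta$ is bounded away from $0$.}
Take $H$ and $u$ as in Case 2, with $\rho=\eta/100$. Then $e^{N|A_x|}\le n^{0.08}$ and $L\ge n^{0.4}$. So $\E Y\to\infty$, and the pairs with $|x-y|\le3$ contribute $O(n^{0.08}/L)(\E Y)^2$. This completes the proof of part (i).

\medskip
For part (iii) we use the original units. We claim that the numbers of isolated vertices in the left and right thirds of $\SR$ both tend to infinity in probability. By monotonicity we may assume that $\pi r^2=\log n-\omega$, where $\omega\to\infty$ slowly. Count the isolated vertices in one third that are at distance at least $r$ from the boundary. The mean is asymptotic to $e^\omega/3$. Two discs of radius $r$ whose centres are more than $r$ apart cover area at least $\frac32\pi r^2$. So pairs with overlapping discs contribute $O(nr^2e^{-3\pi r^2/2})=o(1)$ to the second moment, and the claim follows.

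Now condition on everything except the assignment of the labels of the isolated vertices to their positions. This fixes $G$, and the assignment is uniform. Fix a symmetry of the square and apply it to $\Phi$. If all errors are below $\sqrt n/6$, then each isolated position in the left third receives a label whose estimated abscissa is negative, and each in the right third a label whose estimated abscissa is positive. One of the two signs is carried by at most half of the labels. If each third has at least $m$ isolated vertices, the probability of success is therefore at most $8\cdot2^{-m}$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Concluding remarks}\label{sec:concl}

We have found the order of the optimal displacement throughout the range~\eqref{range}, and its leading constant when $r\gg\sqrt{\log n}$. We have not found the constant when $r\sim a\sqrt{\log n}$ for a fixed $a$. There a vertex can move a distance comparable to $r$ without changing the graph, and the linear approximation in Lemma~\ref{lem:last} no longer applies. How does the constant depend on $a$?

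Our algorithm is much slower than the $O(n^2)$ algorithm of~\cite{DMM}, and Lemma~\ref{lem:rigid} gives no explicit bound on its constants. Can the optimal displacement be reached in time nearly linear in the number of edges?

Finally, Lemma~\ref{lem:conc} relies on the reflection symmetries of a cylinder. For a disc, or for a non-uniform density, another argument would be needed to stop small local biases from accumulating when the graph is sparse.

\end{document}
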